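\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal Fourier restriction after a $C^1$ change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.~Chen derived restriction estimates from the boundedness of an $n$-fold convolution. We prove these estimates for every real $n>1$, endpoint included, for a suitable $C^1$ image of any compactly supported measure obeying a ball condition. This gives Salem measures of every dimension $0<\alpha<d$ with the full optimal restriction range. For $\alpha\ge d/2$ we also find the exact logarithmic departure from Ahlfors--David regularity that the endpoint requires.
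\end{abstract}
\maketitle

\section*{Introduction}
Write $e(t)=e^{2\pi it}$ and $\hat f(\xi)=\int_{\R^d}e(-x\cdot\xi)f(x)dx$. Given a compactly supported Borel probability measure $\mu$ on $\R^d$, the restriction problem asks for the exponents $1\le p,q\le\infty$ such that
\begin{equation}\label{res}
\|\hat f\|_{L^q(\mu)}\lesssim\|f\|_{L^p(\R^d)},\quad f\in\mathcal S(\R^d).
\end{equation}
If the support of $\mu$ has Hausdorff dimension $\alpha\in(0,d)$, then \eqref{res} forces
\begin{equation}\label{range}
p'\ge 2d/\alpha,\qquad q\le\alpha p'/d;
\end{equation}
see \cite[Propositions 2 and 4]{chen}. The estimate at the corner $p'=2d/\alpha$, $q=2$ implies all the others in \eqref{range}, by interpolation and H\"older's inequality. We call it the endpoint estimate.

The Stein--Tomas argument, as developed by Mockenhaupt \cite{mock}, Mitsis \cite{mitsis} and Bak and Seeger \cite{bs}, gives $q=2$ at best for $p'\ge(4d-2\alpha)/\alpha$. Its hypotheses do not yield more \cite{hl}, \cite{fhr}. Chen \cite[Theorem 1]{chen} went further under a different hypothesis: if the $n$-fold convolution $\mu^{*n}$ lies in $L^r$, then \eqref{res} holds for
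\begin{equation}\label{chenrange}
p'\ge 2n,\qquad 1\le q\le p'/(nr').
\end{equation}
For $r=\infty$ this is \eqref{range} with $\alpha=d/n$. Chen and Seeger \cite{cs} used it to obtain Salem measures with the whole range \eqref{range} whenever $d/\alpha$ is an integer; Shmerkin and Suomala \cite{ss} have related results. For general $\alpha$, \L aba and Wang \cite{lw} combined Bourgain's $\Lambda(p)$ sets \cite{bourgain} with decoupling. Their Cantor measures satisfy \eqref{res} for $q=2$ and $p'>2d/\alpha$, and they left the endpoint open.

We obtain Chen's conclusion for all real $n>1$. For $\theta\ge0$ and $0<\rho\le1$ put
$$h_{\alpha,\theta}(\rho)=\rho^\alpha\big(\log(e/\rho)\big)^{-\theta},$$
and let $\Phi_*\mu$ denote the image of $\mu$ under a map $\Phi$.

\begin{theorem}\label{main}
Let $n>1$ be a real number and $\alpha=d/n$. Let $\mu$ be a compactly supported Borel probability measure on $\R^d$ with
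\begin{equation}\label{ball}
\mu(B(\xi,\rho))\lesssim h_{\alpha,3d+6}(\rho),\quad \xi\in\R^d,\ 0<\rho\le1.
\end{equation}
Then there are $C^1$ diffeomorphisms $\Phi$ of $\R^d$, arbitrarily close to the identity in the $C^1$ norm, such that $\nu=\Phi_*\mu$ satisfies \eqref{res} for
$$1\le p\le\frac{2n}{2n-1},\qquad 1\le q\le \frac{p'}{n},$$
and $|\hat\nu(x)|\lesssim|x|^{-\alpha/2}$.
\end{theorem}

Call a compactly supported probability measure \emph{$(\alpha,\theta)$-regular} if $\mu(B(\xi,\rho))\approx h_{\alpha,\theta}(\rho)$ for all $\xi$ in its support and $0<\rho\le1$. Such measures exist for all $0<\alpha<d$ and $\theta\ge0$; the proof of Theorem \ref{sharp} contains a construction. Regularity is preserved by bi-Lipschitz maps. Taking $\theta=3d+6$ in Theorem \ref{main} therefore settles the endpoint problem.

\begin{corollary}\label{cor}
For every $0<\alpha<d$ there is a probability measure $\nu$ on $\R^d$, with compact support of Hausdorff and Minkowski dimension $\alpha$, such that $\nu(B(\xi,\rho))\lesssim\rho^\alpha$, $|\hat\nu(x)|\lesssim|x|^{-\alpha/2}$, and $\nu$ satisfies \eqref{res} if and only if \eqref{range} holds.
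\end{corollary}

Away from the boundary of the range, no ball condition is needed. For $2\le s\le\infty$ the lower $L^s$-dimension of $\mu$ is
$$D_s(\mu)=\sup\big\{a\ge0:\ \|\mu(B(\cdot,\rho))\|_{L^{s-1}(\mu)}\lesssim\rho^a\text{ for }0<\rho\le1\big\}\in[0,d].$$
With the convention $1/0=\infty$, set
$$P_\mu(q)=\frac{2d}{D_{2/(2-q)}(\mu)}\quad(1\le q\le2),\qquad P_\mu(q)=\frac{qd}{D_\infty(\mu)}\quad(2\le q<\infty).$$

\begin{theorem}\label{all}
Let $\mu$ be any compactly supported Borel probability measure on $\R^d$. There are $C^1$ diffeomorphisms $\Phi$, arbitrarily close to the identity in the $C^1$ norm, such that $\Phi_*\mu$ satisfies \eqref{res} whenever $1\le q<\infty$ and $p'>P_\mu(q)$. If $p'<P_\mu(q)$, then no bi-Lipschitz image of $\mu$ in $\R^d$ satisfies \eqref{res}.
\end{theorem}

Chen \cite[Proposition 3]{chen} showed that for $\alpha\ge d/2$ the endpoint estimate is incompatible with $(\alpha,0)$-regularity. In the same range of $\alpha$ we determine exactly which powers of the logarithm allow it.

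\begin{theorem}\label{sharp}
Let $0<\alpha<d$, $p'=2d/\alpha$ and $\theta\ge0$. If $\theta>\max(\alpha/d,\,1-\alpha/d)$, then some $(\alpha,\theta)$-regular measure satisfies \eqref{res} with $q=2$. If $\theta\le\alpha/d$, then none does, even with $q=1$. Thus for $d/2\le\alpha<d$ such a measure exists if and only if $\theta>\alpha/d$.
\end{theorem}

\noindent{\it Remarks.}
(i) The range \eqref{chenrange} cannot be enlarged under the hypothesis $\mu^{*n}\in L^r$ (Proposition \ref{chensharp}), so a larger range needs a different hypothesis. Condition \eqref{ball} is necessary for the conclusion of Theorem \ref{main} except for the logarithm, by \eqref{knapp} below. The map $\Phi$ cannot be dispensed with: the middle-thirds Cantor measure satisfies \eqref{res} only for $p=1$.

(ii) The second half of Theorem \ref{all} bounds what any theorem can give for $\mu$ itself. This includes \eqref{chenrange} for finite $r$, and the criteria of Carnovale, Fraser and de Orellana \cite{cfo1}, \cite{cfo2}, which use the Fourier spectrum and the $L^s$-dimensions. The first half reaches this bound for $\Phi_*\mu$, up to the borderline $p'=P_\mu(q)$.

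(iii) If $\mu$ is Ahlfors--David regular of dimension $\alpha$, then $P_\mu(q)=\max(2,q)d/\alpha$. So in every dimension $0<\alpha<d$ there are Ahlfors--David regular measures satisfying \eqref{res} for $q=2$ and all $p'>2d/\alpha$. For example, when $d\ge2$ there are $C^1$ hypersurfaces arbitrarily close to the sphere on which $L^2$ restriction holds for all $p<\frac{2d}{d+1}$. On a $C^2$ hypersurface, Knapp's example limits the range to $p\le\frac{2(d+1)}{d+3}$.

(iv) Ekstr\"om \cite{ekstrom} used random diffeomorphisms of the line to produce Fourier decay, and showed that every Borel subset of $\R$ is diffeomorphic to a Salem set. Theorems \ref{main} and \ref{all} carry his idea over to restriction. Dobronravov \cite{dob} constructed measures with $\hat\mu\in L^{2d/\alpha}$ on sets of zero $\alpha$-dimensional Hausdorff measure. That integrability is the dual endpoint estimate tested on the constant function. Li \cite{li} characterizes $L^2$ restriction, including the critical exponent, within a class of Moran measures on the line.

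\section*{Proof of Theorem \ref{main}}
We choose $\Phi$ at random, so that at each scale it translates small pieces of $\mu$ independently. Chaining then bounds the contribution of each scale to the square of the restriction constant by a summable multiple of the constant itself. The chaining, the entropy bound behind it (Maurey's empirical method) and this way of closing the estimate are adapted from the work of Rudelson and Vershynin \cite{rv} on random Fourier matrices.

Throughout, $p'=2d/\alpha$, so that $1<p<2$, and $K=[-1,2]^d$. The $\eps_i$ are independent random signs. Let $\cB_R$ be the unit ball of $L^p([0,R]^d)$ and
$$A_R(\nu)=\sup_{f\in\cB_R}\|\hat f\|_{L^2(\nu)}.$$
On $\cB_R$ we have $\|f\|_1\le R^{d/p'}$, so $A_R(\nu)\le R^{d/p'}$ if $\nu$ has mass at most $1$. By translation invariance and density, the endpoint estimate for $\nu$ is equivalent to $\sup_RA_R(\nu)<\infty$.

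\begin{lemma}\label{net}
Let $R\ge8$ and $0<u\le1$. Let $F$ be a set of functions supported in $[0,R]^d$ with $\|f\|_1\le\tau$. There is $F_u\subset F$ with $\log\#F_u\lesssim u^{-2}\log^2(R/u)$ such that each $f\in F$ has an approximant $g\in F_u$ with $\sup_K|\hat f-\hat g|\le u\tau$.
\end{lemma}

\begin{proof}
Take $\tau=1$. We can write $\hat f(\xi)=\E[z\,e(-X\cdot\xi)]$ with a random pair $(z,X)$, where $|z|\le1$ and $X\in[0,R]^d$. Round $(z,X)$ to a fixed grid of at most $(CR/u)^{d+2}$ points, changing $z\,e(-X\cdot\xi)$ by at most $u/8$ on $K$. Average $m=\lceil Cu^{-2}\log(R/u)\rceil$ independent copies of the rounded function. By Hoeffding's inequality, with positive probability the average is within $u/8$ of its mean at every point of a $cu/R$-net of $K$. Both functions are $CR$-Lipschitz, so they are then within $u/4$ on all of $K$.

Thus each $\hat f$ is within $u/2$ of one of at most $(CR/u)^{(d+2)m}$ fixed functions. For each of these, select one $g\in F$ with $\hat g$ within $u/2$ of it, if there is one.
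\end{proof}

\begin{lemma}\label{chain}
Let $\nu_1,\dots,\nu_N$ be positive measures on $K$, each of mass at most $m$, whose sum has mass at most $1$. If $R\ge8$ and $A\ge A_R(\sum\nu_i)$, then
$$\E\sup_{f,g\in\cB_R}\Big|\sum_i\eps_i\int\hat f\,\overline{\hat g}\,d\nu_i\Big|\lesssim A\big(m^{1/2}R^{d/p'}\log^2R+R^{-1}\big).$$
\end{lemma}

\begin{proof}
Call the sum $Z(f,g)$. Put $\tau=R^{d/p'}$ and $l_0=\lceil\log_2(R\tau)\rceil$. For $1\le l\le l_0$ let $f_l,g_l\in\cB_R$ be the approximants of $f,g$ from Lemma \ref{net} with $u=2^{-l}$, and let $f_0=g_0=0$. By Cauchy--Schwarz, $|Z(f,g)-Z(f_{l_0},g_{l_0})|\le2A/R$. Next,
$$Z(f_l,g_l)-Z(f_{l-1},g_{l-1})=Z(f_l-f_{l-1},g_l)+Z(f_{l-1},g_l-g_{l-1}).$$
Since $|\int\hat f\,\overline{\hat g}\,d\nu_i|\le m^{1/2}\sup_K|\hat f|\,\|\hat g\|_{L^2(\nu_i)}$, this is a Rademacher sum whose coefficients have $\ell^2$ norm at most $6\cdot2^{-l}\tau m^{1/2}A$. As $f,g$ vary, at most $\exp(C4^l\log^2R)$ such sums occur. The expectation of their largest modulus is therefore $O(\tau m^{1/2}A\log R)$. Now sum over $l\le l_0\lesssim\log R$.
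\end{proof}

\subsection*{Separating the scales}
For a bounded function $H$ write
$$\Lambda[H](f,g)=\iint f(x)\overline{g(y)}H(x-y)\,dx\,dy,$$
so that $\Lambda[\hat\nu](f,g)=\int\hat f\,\overline{\hat g}\,d\nu$. We use the usual Whitney decomposition. Two dyadic cubes of the same size are \emph{neighbors} if their closures meet. For $j\ge0$ let $\cW_j$ be the set of pairs $(Q,Q')$ of dyadic cubes of side $2^j$ that are not neighbors but whose parents are. Each cube occurs in $O(1)$ pairs. The sets $Q\times Q'$, with $(Q,Q')\in\bigcup_j\cW_j$, are disjoint and cover $\{|x-y|_\infty>2\}$.

Let $f$ have bounded support and $\|f\|_p\le1$, and put $f_Q=f\one_Q$. As $p<2$,
\begin{equation}\label{sj}
s_j(f):=\sum_{(Q,Q')\in\cW_j}\|f_Q\|_p\|f_{Q'}\|_p\lesssim\sum_{Q\text{ of side }2^j}\|f_Q\|_p^2\le1.
\end{equation}
If $\nu$ has mass at most $1$, Young's inequality controls the region $|x-y|_\infty\le2$, and so
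\begin{equation}\label{whitney}
\int|\hat f|^2d\nu\le C+\sum_{j\ge0}\sum_{(Q,Q')\in\cW_j}|\Lambda[\hat\nu](f_Q,f_{Q'})|.
\end{equation}
Let $\cP_j$ be the set of pairs $f,g\in\cB_{2^{j+2}}$ whose supports are at $|\cdot|_\infty$-distance at least $2^j$. If $(Q,Q')\in\cW_j$, then any two functions of $L^p$ norm at most $1$ supported in $Q$ and $Q'$ have a common translate in $\cP_j$. A common translation does not change $\Lambda$.

\subsection*{The random diffeomorphism}
After rescaling, assume that $\mu$ is supported in $[0,1)^d$. Fix $\phi\in C_c^\infty((-1,2)^d)$ with $\phi=1$ on $[0,1]^d$. For $k\ge1$ let $\mathcal D_k$ be the set of dyadic cubes $S=2^{-k}(z+[0,1)^d)$ contained in $[0,1)^d$, and put $\phi_S(\xi)=\phi(2^k\xi-z)$. Let the random vectors $U_S$ be independent, and for $S\in\mathcal D_k$ let $U_S$ be distributed as the mean of $k$ independent uniform points of $[-1,1]^d$. Define
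\begin{equation}\label{Phi}
\Phi(\xi)=\xi+\eta\sum_{k\ge1}k^{-2}2^{-k}\sum_{S\in\mathcal D_k}\phi_S(\xi)U_S.
\end{equation}
The series converges in $C^1$, and $\|\Phi-\mathrm{id}\|_{C^1}\le C\eta$. So for small $\eta>0$ every realization of $\Phi$ is a bi-Lipschitz $C^1$ diffeomorphism of $\R^d$ that maps $[0,1]^d$ into $K$. We prove the following statement, which implies the theorem. Constants may depend on $\eta$.

\smallskip
\noindent$(*)$ {\it If $0<\alpha<d$ and $\mu$ is a positive measure on $[0,1)^d$ of mass at most $1$ satisfying \eqref{ball}, then almost surely $\nu=\Phi_*\mu$ satisfies $\sup_RA_R(\nu)<\infty$ and $|\hat\nu(x)|\lesssim|x|^{-\alpha/2}$.}
\smallskip

Given a large $j$, let $k$ be the largest integer with $k^32^k\le\eta4^{-d}2^j$. Then $j/2\le k\le j$ and $2^{-k}\approx j^32^{-j}$. By \eqref{ball},
\begin{equation}\label{mass}
m_j:=\max_{S\in\mathcal D_k}\mu(S)\lesssim2^{-\alpha j}j^{-6-3(d-\alpha)}.
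\end{equation}
For $S\in\mathcal D_k$ and $|x|_\infty\ge2^j$, the bound $|\sin t/t|\le1/|t|$ gives
\begin{equation}\label{char}
|\E\,e(-\eta k^{-2}2^{-k}x\cdot U_S)|\le\Big(\frac{k^32^k}{2\pi\eta|x|_\infty}\Big)^k\le4^{-dk}\le2^{-dj}.
\end{equation}

Let $\nu_S=\Phi_*(\one_S\mu)$. Split $\mathcal D_k$ into $2^d$ classes according to the parities of the coordinates of $z$. Fix a class $\mathcal C$, and condition on all $U_S$ (of every generation) with $S\notin\mathcal C$. On a cube $S\in\mathcal C$ we have $\phi_S=1$, while $\phi_{S'}=0$ for the other $S'\in\mathcal C$. Hence $\nu_S$ is the translate of a fixed measure by $\eta k^{-2}2^{-k}U_S$. In particular the measures $\nu_S$, $S\in\mathcal C$, are conditionally independent. By \eqref{char}, the conditional mean of $\hat\nu_S(x)$ has modulus at most $2^{-dj}\mu(S)$ when $|x|_\infty\ge2^j$.

So for $(f,g)\in\cP_j$ the conditional mean of $\sum_{S\in\mathcal C}\Lambda[\hat\nu_S](f,g)$ has modulus at most $2^{-dj}\|f\|_1\|g\|_1\lesssim2^{-(d-\alpha)j}$. Symmetrizing conditionally and then taking expectations, we get
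$$\E\sup_{\cP_j}\Big|\sum_{S\in\mathcal C}\Lambda[\hat\nu_S](f,g)\Big|\lesssim2^{-(d-\alpha)j}+\E\sup_{\cP_j}\Big|\sum_{S\in\mathcal C}\eps_S\int\hat f\,\overline{\hat g}\,d\nu_S\Big|.$$
Apply Lemma \ref{chain} for each fixed $\Phi$ with $R=2^{j+2}$, use \eqref{mass}, and sum over the classes. For $X_j=\sup_{\cP_j}|\Lambda[\hat\nu](f,g)|$ and $j\ge j_0$ this gives
$$\E X_j\lesssim j^{-1-3(d-\alpha)/2}\big(1+\E A_{2^{j+2}}(\nu)\big).$$
For $j<j_0$ we have $X_j\lesssim1$ trivially. If $f\in\cB_{2^J}$, only $j\le J-2$ contribute to \eqref{whitney}. By \eqref{sj}, uniformly in $J$,
$$\E A_{2^J}(\nu)^2\lesssim1+\sum_{j\le J-2}\E X_j\lesssim1+\big(\E A_{2^J}(\nu)^2\big)^{1/2}.$$
The left side is finite, so it is bounded independently of $J$. By monotone convergence, $\sup_RA_R(\nu)<\infty$ almost surely.

It remains to prove the decay. Let $2^j\le|x|_\infty\le2^{j+1}$. Since $\sum_S\mu(S)^2\le m_j$, Hoeffding's inequality, applied conditionally to each class, shows that
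$$|\hat\nu(x)|\le2^{-dj}+C(jm_j)^{1/2}\lesssim2^{-\alpha j/2}$$
outside an event of probability $O(2^{-(d^2+d+1)j})$, if $C$ is large. Apply this on a $2^{-dj}$-net of the shell with $O(2^{d(d+1)j})$ points. The function $\hat\nu$ is $O(1)$-Lipschitz, so the Borel--Cantelli lemma completes the proof of $(*)$. \qed

\section*{Proof of Theorem \ref{all}}
The negative statement follows from Proposition \ref{nec} in the Appendix, because $D_s$ is invariant under bi-Lipschitz maps. For the positive statement, assume again that $\mu$ is supported in $[0,1)^d$, and take $\Phi$ from \eqref{Phi}. For $0<\alpha<d$ put
$$w_\alpha(\xi)=1+\sum_{k\ge0}\frac{\mu(B(\xi,2^{-k}))}{h_{\alpha,3d+6}(2^{-k})},\qquad\mu_\alpha=w_\alpha^{-1}\mu.$$
Let $B$ be a ball of radius $\rho\le1/2$, and let $2\rho\le2^{-k}<4\rho$. On $B$ we have $w_\alpha\ge\mu(B)/h_{\alpha,3d+6}(2^{-k})$, so $\mu_\alpha(B)\le h_{\alpha,3d+6}(2^{-k})$. Thus $\mu_\alpha$ satisfies \eqref{ball}. The law of $\Phi$ does not depend on $\alpha$. By $(*)$, almost surely $\Phi_*\mu_\alpha$ satisfies \eqref{res} with $q=2$ for all rational $\alpha\in(0,d)$ and all $p'\ge2d/\alpha$. Fix such a $\Phi$.

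Let $1\le q\le2$, $s=2/(2-q)$ and $p'>P_\mu(q)$. Choose a rational $\alpha$ with $2d/p'<\alpha<D_s(\mu)$. The series defining $w_\alpha$ then converges in $L^{s-1}(\mu)$. Since $s-1=q/(2-q)$, H\"older's inequality gives
$$\|\hat f\|_{L^q(\Phi_*\mu)}\le\|w_\alpha\|_{L^{s-1}(\mu)}^{1/2}\|\hat f\|_{L^2(\Phi_*\mu_\alpha)}\lesssim\|f\|_p.$$
For $q>2$, interpolate between the case $q=2$ and the trivial estimate for $(p,q)=(1,\infty)$. \qed

\section*{Proof of Theorem \ref{sharp}}
The negative statement is Proposition \ref{dini}. For the positive one we return to $p'=2d/\alpha$. The proof of Theorem \ref{main} loses logarithms in the sum over scales, in Lemma \ref{chain}, and in the construction of $\Phi$. We treat these in turn. First, the sequence in \eqref{sj} is not merely bounded.

\begin{lemma}\label{sum}
If $\|f\|_p\le1$, then $\sum_{j\ge0}s_j(f)^p\lesssim1$.
\end{lemma}

\begin{proof}
Let $m(E)=\int_E|f|^p$. Let $Q^*$ be the union of the parent of $Q$ and its neighbors, so that $Q'\subset Q^*$ when $(Q,Q')\in\cW_j$. For $\lambda\in\{1,\frac12,\frac14,\dots\}$ let $\cW_{j,\lambda}$ consist of the pairs in $\cW_j$ with $\lambda/2<m(Q^*)\le\lambda$, and let $s_{j,\lambda}$ be their contribution to $s_j(f)$. For fixed $j$ the sets $Q^*$ have bounded overlap, so $\#\cW_{j,\lambda}\lesssim1/\lambda$. By H\"older's inequality,
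$$\sum_js_{j,\lambda}^p\lesssim\lambda^{1-p}\sum_j\sum_{(Q,Q')\in\cW_{j,\lambda}}m(Q)m(Q').$$
Fix $x$ and consider the pairs in this double sum with $x\in Q$. Their cubes $Q'$ are disjoint. They lie in the union of the corresponding $Q^*$, which are nested and have measure at most $\lambda$. Integrating in $dm(x)$ shows that the double sum is at most $\lambda$. Hence $\|(s_{j,\lambda})_j\|_{\ell^p}\lesssim\lambda^{(2-p)/p}$, which is summable in $\lambda$.
\end{proof}

To refine Lemma \ref{chain} we use three known facts.

\smallskip
(F1) (See \cite{bcl}.) For $1<s\le2$ the norm of $L^s$ satisfies
\begin{equation}\label{convex}
\|y+z\|^2+\|y-z\|^2\ge2\|y\|^2+2c\|z\|^2
\end{equation}
with $c=s-1$. The norm of $L^{p'}$, $p'\ge2$, satisfies the dual smoothness inequality, which we use in the form
$$\|y+z\|^2\le\|y\|^2+2\|y\|\operatorname{Re}\int z\,\overline{g_y}+C_p\|z\|^2.$$
Here $g_y=|y|^{p'-2}y/\|y\|^{p'-1}$ has $L^p$ norm $1$, and $g_y=0$ if $y=0$.

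(F2) (Gu\'edon, Mendelson, Pajor and Tomczak-Jaegermann \cite[Theorem 1]{gmpt}.) If the norm of a real Banach space $E$ satisfies \eqref{convex} with some $c>0$, and $\ell_1,\dots,\ell_N\in E^*$, then
$$\E\sup_{\|y\|\le1}\Big|\sum_i\eps_i\ell_i(y)^2\Big|\lesssim_c\sqrt{\log(N+1)}\,\max_i\|\ell_i\|\sup_{\|y\|\le1}\Big(\sum_i\ell_i(y)^2\Big)^{1/2}.$$
The type 2 constant of $E^*$, which appears in their statement, is bounded in terms of $c$.

(F3) (Talagrand's inequality, \cite[Theorem 4.7]{lt}.) Let $Y=\sum\eps_iy_i$ be a finite sum in a Banach space, with $\sum|\ell(y_i)|^2\le w^2$ for all functionals $\ell$ of norm at most $1$. Then $\mathbb P(\|Y\|>2\E\|Y\|+vw)\le4e^{-v^2/8}$ for $v>0$.
\smallskip

For $R\ge8$ put $L=\log R$ and $\cB_R'=\{f\in\cB_R:\|f\|_1\le R^{d/p'}L^{-4}\}$.

\begin{lemma}\label{fine}
Let $\sigma$ be the uniform probability measure on a $1/R$-separated set $\Gamma\subset K$ of $N$ points. Put $A=A_R(\sigma)$, $\delta=R^{d/p'}N^{-1/2}$ and
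$$Z(f,g)=\frac1N\sum_{\xi\in\Gamma}\eps_\xi\hat f(\xi)\overline{\hat g(\xi)}.$$
Then for every $\kappa>0$,
\begin{align}
\E\sup_{f,g\in\cB_R}|Z(f,g)|&\lesssim_\kappa A\delta L^{1/2-1/p'+\kappa},\label{fineA}\\
\E\sup_{f\in\cB_R',\,g\in\cB_R}|Z(f,g)|&\lesssim A\delta+A(A+1)L^{-2}.\label{fineB}
\end{align}
\end{lemma}

\begin{proof}[Proof of \eqref{fineA}]
Write $f=f_0+f_1$, where $f_0$ is the part of $f$ on which $|f|^p\le L/R^d$, and split $g$ likewise. By the Plancherel--P\'olya inequality,
$$\|\hat f_0\|_{L^2(\sigma)}^2\lesssim N^{-1}R^d\|f_0\|_2^2\le N^{-1}R^d(L/R^d)^{1-2/p'}=\delta^2L^{1-2/p'}.$$
So Cauchy--Schwarz gives the required bound for the terms containing $f_0$ or $g_0$.

Choose $1<s<p$ with $1/s'\le\kappa$. Since $f_1$ vanishes off a set of measure at most $R^d/L$, we have $\|f_1\|_s\le\tau:=(R^d/L)^{1/s-1/p}$. Let $E$ be $L^p([0,R]^d)$, regarded as a real space, with the norm
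$$\|f\|_E=\big(\|f\|_p^2+\tau^{-2}\|f\|_s^2\big)^{1/2};$$
a norm of this kind is also used in \cite{gmpt}. It satisfies \eqref{convex} with $c=s-1$, and $\|f_1\|_E,\|g_1\|_E\le\sqrt2$. For any $f\in E$,
$$|\hat f(\xi)|\le R^{d/s'}\|f\|_s\le R^{d/p'}L^{\kappa-1/p'}\|f\|_E.$$
Apply (F2) to the functionals $\operatorname{Re}\hat f(\xi)$, $\xi\in\Gamma$, and then to $\operatorname{Im}\hat f(\xi)$. As $N\lesssim R^d$,
$$\E\sup_{\|f\|_E\le1}|Z(f,f)|\lesssim N^{-1}L^{1/2}\cdot R^{d/p'}L^{\kappa-1/p'}\cdot N^{1/2}A.$$
This is the right side of \eqref{fineA}. By polarization the same bound holds for $\E\sup|Z(f_1,g_1)|$.
\end{proof}

\begin{proof}[Proof of \eqref{fineB}]
We chain along approximate level sets of $\hat f$, in the manner of Bourgain \cite{bourgain} and of Haviv and Regev \cite{hr}. The level sets are disjoint, and this lets us add their contributions in $\ell^2$.

Put $\tau=R^{d/p'}L^{-4}$ and $t_l=2^{-l}\tau$. Let $l_0\lesssim L$ be the least positive integer with $t_{l_0}\le L^{-2}$. Note that $L^{-2}\le1/4$. For $f\in\cB_R'$ and $1\le l\le l_0$, Lemma \ref{net} with $u=2^{-l}L^{-2}$ gives $f_l$ with $|\hat f-\hat f_l|\le L^{-2}t_l$ on $\Gamma$. Define
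$$S_l=\{\xi\in\Gamma\setminus(S_1\cup\dots\cup S_{l-1}):|\hat f_l(\xi)|\ge t_l\},\qquad c_l=\hat f_l\one_{S_l}.$$
Off $S_1\cup\dots\cup S_l$ we have $|\hat f|\le\frac54t_l$, also when $l=0$. On $S_l$ we therefore have $|c_l|\le3t_l$. There also $|\hat f|\ge\frac34t_l$, so $|\hat f-c_l|\le2L^{-2}|\hat f|$. It follows that
\begin{equation}\label{levels}
\sum_l\|c_l\|_{L^2(\sigma)}^2\le4A^2,\qquad\Big\|\hat f-\sum_lc_l\Big\|_{L^2(\sigma)}\le2(A+1)L^{-2}.
\end{equation}
As $f$ varies, $(c_1,\dots,c_l)$ ranges over a nonrandom set of at most $\exp(C4^lL^6)$ tuples.

For a function $c$ on $\Gamma$ let $Y(c)(x)=N^{-1}\sum_\xi\eps_\xi c(\xi)e(x\cdot\xi)$. Let $\|\cdot\|$ be the norm of $L^{p'}([0,R]^d)$, and put $y_l=Y(c_1+\dots+c_l)$, $y_0=0$. Since $Z(f,g)=\int Y(\hat f)\,\overline g$, Cauchy--Schwarz and \eqref{levels} give
\begin{equation}\label{reduce}
|Z(f,g)|\le\|y_{l_0}\|+2A(A+1)L^{-2},\quad g\in\cB_R.
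\end{equation}

Fix a tuple $(c_1,\dots,c_l)$. By Khintchine's inequality, $\E\|Y(c_l)\|\lesssim\delta\|c_l\|_{L^2(\sigma)}$. For $g\in\cB_R$, the coefficients of the Rademacher sum $\int Y(c_l)\,\overline g$ have $\ell^2$ norm at most $3t_lAN^{-1/2}=3\cdot2^{-l}L^{-4}A\delta$. Moreover $g_{y_{l-1}}\in\cB_R$ is independent of $Y(c_l)$, because the two involve disjoint sets of signs. Let $v\ge1$ and $\Delta=vA\delta/L$. By (F3) and Hoeffding's inequality,
\begin{equation}\label{good}
\|Y(c_l)\|\le C\delta\|c_l\|_{L^2(\sigma)}+\Delta,\qquad\Big|\int Y(c_l)\,\overline{g_{y_{l-1}}}\Big|\le\Delta
\end{equation}
outside an event of probability at most $8\exp(-cv^24^lL^6)$. If $v$ exceeds a suitable constant, a union bound shows that \eqref{good} holds for all $l$ and all tuples with probability $1-O(e^{-cv^2/2})$.

On this event, apply the smoothness inequality in (F1) to $y_l=y_{l-1}+Y(c_l)$ and sum in $l$. With $y^*=\max_l\|y_l\|$, \eqref{levels} and \eqref{good} yield
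$$(y^*)^2\lesssim l_0\Delta y^*+A^2\delta^2+l_0\Delta^2.$$
Since $l_0\lesssim L$, we get $y^*\lesssim vA\delta$ for all $f\in\cB_R'$ at once. Integrating the tail bound in $v$ and using \eqref{reduce} proves \eqref{fineB}.
\end{proof}

\subsection*{The measure}
In place of $\Phi$ we use a Cantor construction with random translations; compare \cite{lp}, \cite{ss}. Fix an integer $M\ge8$ so large that $[0,\frac12]^d$ contains at least $2^{\theta+1}M^\alpha$ points $z_1,z_2,\dots$ that are $10/M$-separated in $|\cdot|_\infty$. This is possible because $\alpha<d$. Let $R_k=M^k$, and let $N_k$ be the largest power of $2$ not exceeding $R_k^\alpha(k+1)^\theta$. Then $N_{k+1}/N_k$ is an integer no larger than $2^{\theta+1}M^\alpha$.

Put $\Gamma_0=\{0\}$. Given $\Gamma_k$ and vectors $U_{k,\xi}\in[0,\frac12]^d$, $\xi\in\Gamma_k$, put
$$\Gamma_{k+1}=\{\xi+R_k^{-1}(U_{k,\xi}+z_i):\ \xi\in\Gamma_k,\ 1\le i\le N_{k+1}/N_k\}.$$
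By induction, $\Gamma_k$ is a $10/R_k$-separated set of $N_k$ points. All descendants of $\xi\in\Gamma_k$ lie in the cube $\xi+[0,2/R_k]^d$. The uniform probability measures $\sigma_k$ on $\Gamma_k$ thus converge weakly to a measure $\mu$ that gives each of these cubes mass $1/N_k\approx h_{\alpha,\theta}(1/R_k)$. So $\mu$ is $(\alpha,\theta)$-regular, for any $\theta\ge0$ and any choice of the $U_{k,\xi}$.

Let $\gamma$ be a smooth probability density supported in $[0,\frac12]^d$, and let $\pi_k$ be the uniform probability measure on $\{z_i:i\le N_{k+1}/N_k\}$. The function
$$\psi_k(y)=\prod_{l\ge0}\hat\gamma(M^{-l}y)\,\hat\pi_{k+l}(M^{-l}y)$$
is the Fourier transform of a probability measure on $[0,2]^d$. Because of the factor $\hat\gamma(y)$, the $\psi_k$ form a bounded subset of $\mathcal S(\R^d)$. Define probability measures $\mu_k$ by $\hat\mu_k(x)=\hat\sigma_k(x)\psi_k(x/R_k)$.

Suppose that $\nu,\nu'$ are the laws of random vectors $\xi,\xi'$ with $|\xi-\xi'|_\infty\le2/R$. Expand $e(-x\cdot(\xi'-\xi))$ in monomials in $x/R$, and note that multiplication by such a monomial preserves $\cB_R$. This gives $A_R(\nu')\le e^{4\pi d}A_R(\nu)$. Writing $a_k=1+A_{R_k}(\sigma_k)$, we deduce
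\begin{equation}\label{compare}
A_{R_k}(\mu)\lesssim a_k\lesssim1+A_{R_k}(\mu_k).
\end{equation}
It is therefore enough to choose the $U_{k,\xi}$ so that $(a_k)$ is bounded.

\subsection*{Choosing the translations}
Suppose that $\Gamma_k$ has been fixed, and let the $U_{k,\xi}$ be independent with density $\gamma$. Then
\begin{gather*}
H_k(x):=\hat\mu_{k+1}(x)-\hat\mu_k(x)=\frac1{N_k}\sum_{\xi\in\Gamma_k}e(-x\cdot\xi)\,\beta_\xi(x/R_k),\\
\beta_\xi(y)=\big(e(-y\cdot U_{k,\xi})-\hat\gamma(y)\big)\,\hat\pi_k(y)\,\psi_{k+1}(y/M).
\end{gather*}
The $\beta_\xi$ are independent, have mean zero, vanish at the origin, and lie in a fixed bounded subset of $\mathcal S(\R^d)$.

For $j\ge0$ put $t=2^j/R_k$, $T=\max(1,t)$ and $R=8TR_k$. Fix $\chi\in C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ where $1\le|y|_\infty\le4$, and write $\beta_\xi(ty)\chi(y)=\int b_\xi(v)e(-y\cdot v)dv$. For each $v$ the $b_\xi(v)$ are independent with mean zero, and for every $m>0$,
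$$|b_\xi(v)|\lesssim_m\min(t,t^{-m})(1+|v|)^{-d-1}.$$
If $(f,g)\in\cP_j$, then $\chi(2^{-j}(x-y))=1$ wherever $f(x)g(y)\ne0$. Hence
$$\Lambda[H_k](f,g)=\int\frac1{N_k}\sum_{\xi\in\Gamma_k}b_\xi(v)\,\hat f(\xi+2^{-j}v)\,\overline{\hat g(\xi+2^{-j}v)}\,dv.$$

Let $X_{j,k}$ be the supremum of $|\Lambda[H_k](f,g)|$ over $\cP_j$. Let $X'_{j,k}$ be the supremum over those pairs in $\cP_j$ with $f\in\cB_R'$ or $g\in\cB_R'$. The sets $\cB_R$ and $\cB_R'$ are invariant under modulation, so the shift by $2^{-j}v$ does not affect suprema over them. For each $v$, symmetrization and the contraction principle replace $b_\xi(v)$ by $\eps_\xi$ times its upper bound. We then apply Lemma \ref{fine} to $\sigma_k$, noting that $Z(g,f)=\overline{Z(f,g)}$. Its parameters satisfy
$$A\lesssim T^da_k,\qquad\delta\lesssim T^d(k+1)^{-\theta/2},\qquad k+1\lesssim L\lesssim T(k+1);$$
for the first bound, cover $[0,R]^d$ by cubes of side $R_k$.

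Since $\theta>1-\alpha/d=1-2/p'$, we may define $\kappa>0$ by $2\kappa=\theta/2-1/2+1/p'$. Put $\omega(t)=\min(t^{1/2},t^{-d-1})$ and
$$x_k=a_k(k+1)^{-\kappa},\qquad x_k'=a_k(k+1)^{-\theta/2}+a_k^2(k+1)^{-2}.$$
Taking $m$ large, we obtain $\E X_{j,k}\lesssim\omega(t)^2x_k$ and $\E X'_{j,k}\lesssim\omega(t)^2x'_k$. As $\sum_j\omega(2^j/R_k)\lesssim1$, the random variable
$$\sum_{j\ge0}\omega(2^j/R_k)^{-1}\big(X_{j,k}/x_k+X'_{j,k}/x_k'\big)$$
has expectation $O(1)$. Fix values of the $U_{k,\xi}$ for which it does not exceed its expectation. This defines $\Gamma_{k+1}$, and with constants independent of $j$ and $k$,
\begin{equation}\label{chosen}
X_{j,k}\lesssim\omega(2^j/R_k)\,x_k,\qquad X'_{j,k}\lesssim\omega(2^j/R_k)\,x_k'.
\end{equation}

\subsection*{Summing the scales}
Let $J\ge1$ and $f\in\cB_{R_J}$, and put $a^*_J=\max_{k\le J}a_k$. We insert $\hat\mu_J=\psi_0+\sum_{k<J}H_k$ into \eqref{whitney}. The contribution of $\psi_0$ is at most $\Lambda[|\psi_0|](|f|,|f|)$, which is $O(1)$ by Young's inequality.

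Let $b$ be a large constant. For a given $k$ write $f=f^\flat+f^\sharp$, where $f^\flat$ is the part of $f$ on which $R_k^{d/p}|f|\le(k+2)^b$. If $b$ is large enough, then for every cube $Q$ and every $R\ge8R_k$,
$$\|f_Q^\sharp\|_1\le R_k^{d/p'}(k+2)^{-b(p-1)}\|f_Q\|_p^p\le R^{d/p'}(\log R)^{-4}\|f_Q\|_p.$$
So the terms containing $f^\sharp$ are controlled by $X'_{j,k}$, and
\begin{equation}\label{split}
\sum_{(Q,Q')\in\cW_j}|\Lambda[H_k](f_Q,f_{Q'})|\le2X'_{j,k}\,s_j(f)+X_{j,k}\,s_j(f^\flat).
\end{equation}

Consider the first term. The matrix $\omega(2^j/R_k)$ has bounded row and column sums. By Lemma \ref{sum} and Schur's test, the sequence $\big(\sum_j\omega(2^j/R_k)s_j(f)\big)_k$ has $\ell^p$ norm $O(1)$. The sequence $(k+1)^{-\theta/2}$ belongs to $\ell^{p'}$, because $\theta>\alpha/d=2/p'$. By \eqref{chosen} and H\"older's inequality,
\begin{equation}\label{first}
\sum_{k<J}\sum_jX'_{j,k}\,s_j(f)\lesssim a_J^*+\sum_{k<J}a_k^2(k+1)^{-2}.
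\end{equation}

For the second term let $E_k=\{x:(k+2)^{-b}<R_k^{d/p}|f(x)|\le(k+2)^b\}$. On a cube of side $2^j$, the part of $f^\flat$ outside $E_k$ has $L^p$ norm at most $t^{d/p}(k+2)^{-b}$. We may assume that $b(2-p)\ge2$. Then \eqref{sj} gives
$$s_j(f^\flat)\lesssim\big(t^{d/p}(k+2)^{-b}\big)^{2-p}+\int_{E_k}|f|^p\le T^d(k+2)^{-2}+\int_{E_k}|f|^p.$$
If $E_k$ meets $E_{k'}$ and $k'>k$, then $M^{(k'-k)d/p}\le(k+2)^b(k'+2)^b$, so $k'-k\lesssim\log(k+2)$. Consequently $\sum_k(k+1)^{-\kappa}\one_{E_k}\lesssim1$. Since also $\sum_j\omega(t)T^d\lesssim1$, \eqref{chosen} gives
\begin{equation}\label{second}
\sum_{k<J}\sum_jX_{j,k}\,s_j(f^\flat)\lesssim a_J^*\sum_k\Big((k+2)^{-2}+(k+1)^{-\kappa}\int_{E_k}|f|^p\Big)\lesssim a_J^*.
\end{equation}

Combine \eqref{whitney}, \eqref{compare} and \eqref{split}--\eqref{second}. The resulting bound for $a_J^2$ increases with $J$, so
$$(a_J^*)^2\le Ca_J^*+C\sum_{k<J}a_k^2(k+1)^{-2}$$
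with $C$ independent of $J$. Choose $k_0$ with $C\sum_{k\ge k_0}(k+1)^{-2}\le\frac12$. The terms with $k\ge k_0$ are absorbed by the left side. The remaining ones are $O(1)$, since $a_k\le1+R_k^{d/p'}$. Thus $(a_J^*)$ is bounded, and by \eqref{compare} the measure $\mu$ satisfies the endpoint estimate. \qed

\section*{Appendix}
Here we prove the necessary conditions used above. The tests are standard ones; compare the appendix of \cite{chen}. By duality, \eqref{res} gives $\|\widehat{g\mu}\|_{p'}\lesssim\|g\|_{L^{q'}(\mu)}$ for bounded $g$.

\begin{proposition}\label{nec}
If a compactly supported probability measure $\mu$ satisfies \eqref{res} with $1\le q<\infty$, then $p'\ge P_\mu(q)$.
\end{proposition}

\begin{proof}
We may assume that $p'<\infty$. Taking for $\hat f$ a bump function adapted to $B(\xi,\rho)$ gives
\begin{equation}\label{knapp}
\mu(B(\xi,\rho))\lesssim\rho^{qd/p'}.
\end{equation}
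So $D_\infty(\mu)\ge qd/p'$, which is the claim for $q\ge2$.

Let $q<2$ and $s=2/(2-q)$. Let $S$ run over the cubes of positive measure in a grid of side $\rho$. Put $\Sigma=\sum_S\mu(S)^s$ and $g=\sum_S\eps_S\mu(S)^{(s-2)/2}\one_S$, so that $\|g\|_{L^{q'}(\mu)}=\Sigma^{1/q'}$. For $|x|\le c/\rho$ we have $|\widehat{\one_S\mu}(x)|\ge\mu(S)/2$. Khintchine's inequality and the dual estimate give $\rho^{-d/p'}\Sigma^{1/2}\lesssim\Sigma^{1/q'}$. Since $\frac12-\frac1{q'}=\frac1{2(s-1)}$,
$$\|\mu(B(\cdot,\rho))\|_{L^{s-1}(\mu)}\lesssim\Sigma^{1/(s-1)}\lesssim\rho^{2d/p'}.$$
Hence $D_s(\mu)\ge2d/p'$.
\end{proof}

\begin{proposition}\label{dini}
Let $0<\alpha<d$. If an $(\alpha,\theta)$-regular measure $\mu$ satisfies \eqref{res} with $p'=2d/\alpha$ and $q=1$, then $\theta>\alpha/d$.
\end{proposition}

\begin{proof}
Taking $g=1$ shows that $\hat\mu\in L^{p'}$. Let $\Omega_0$ be the unit ball and $\Omega_l=\{2^{l-1}<|x|\le2^l\}$ for $l\ge1$. The numbers $u_l=\|\hat\mu\|^2_{L^{p'}(\Omega_l)}$ form a sequence in $\ell^{d/\alpha}$, and $\int_{\Omega_l}|\hat\mu|^2\lesssim2^{l(d-\alpha)}u_l$ by H\"older's inequality. For $R=2^k$, regularity gives
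$$h_{\alpha,\theta}(1/R)\lesssim\iint e^{-\pi R^2|\xi-\zeta|^2}d\mu(\xi)d\mu(\zeta)=R^{-d}\int|\hat\mu(x)|^2e^{-\pi|x|^2/R^2}dx.$$
Therefore $(k+1)^{-\theta}\lesssim\sum_l2^{-(d-\alpha)|k-l|}u_l$. By Young's inequality the left side belongs to $\ell^{d/\alpha}$, which means $\theta>\alpha/d$.
\end{proof}

\begin{proposition}\label{chensharp}
Let $n\ge2$ be an integer, $1<r\le\infty$ and $1\le q<\infty$. If \eqref{res} holds for every compactly supported probability measure with $\mu^{*n}\in L^r$, then $(p,q)$ satisfies \eqref{chenrange}.
\end{proposition}

\begin{proof}
Chen and Seeger \cite{cs} construct a probability measure on a compact set of Hausdorff dimension $d/n$ whose $n$-fold convolution is continuous. So $p'\ge2n$ by \eqref{range}. Next let $a>d/(nr')$, and let $\mu$ have density $c|\xi|^{a-d}$ on the unit ball. This density is in $L^{(nr')'}$, so $\mu^{*n}\in L^r$ by Young's inequality. At $\xi=0$, \eqref{knapp} gives $q\le ap'/d$. Let $a$ decrease to $d/(nr')$.
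\end{proof}

\section*{Additional remarks}
(i) For $\alpha<d/2$, Theorem \ref{sharp} leaves the interval $\alpha/d<\theta\le1-\alpha/d$ undecided. The condition $\theta>1-\alpha/d$ is used only to offset the power of $L$ in \eqref{fineA}. We have not tried to optimize the exponent $3d+6$ in \eqref{ball}.

(ii) The dimensions $D_s(\mu)$ cannot decide the borderline case of Theorem \ref{all}. They equal $\alpha$ for every $(\alpha,\theta)$-regular measure. Yet some $C^1$ image of such a measure satisfies the endpoint estimate if $\theta\ge3d+6$, while no bi-Lipschitz image does if $\theta\le\alpha/d$.

\end{document}
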